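# Linear damping thresholds for extreme oscillations of a forced anharmonic oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

The oscillator $\ddot x+\alpha x\dot x+\xi\dot x-\gamma x+\beta x^3=F\sin\omega t$ is a standard model for extreme events (EEs), which appear as rare bursts across the potential barrier. Kaviya et al. found numerically that the linear damping $\xi$ removes these events, and supported this with a Melnikov calculation for small $\alpha$. Here, damping thresholds are proved for all initial conditions, without assuming that $\alpha$ is small. If $\alpha^2\ge8\beta$, some solutions blow up however large $\xi$ is. If $\alpha^2<8\beta$, recurrent bursts are impossible whenever $\xi>\frac{12}{5}(F/\omega)\sqrt{\beta/\gamma}$, at every amplitude and frequency. This follows from an optimal threshold for forces of arbitrary waveform, for which $12/5$ cannot be replaced by a constant below $3/\sqrt2$. For weak harmonic forcing, two thresholds are determined exactly to leading order. EEs disappear at the first, and all recurrent bursts disappear at the second.

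**Keywords:** Anharmonic oscillator; Nonlinear damping; Extreme events; Barrier curves; Melnikov function

## 1. Introduction

Damping that depends on the state of the system is important in small mechanical resonators [1,2]. When it changes sign with position, it can supply energy as well as remove it. A simple example is

$$\ddot x+\alpha x\dot x+\xi\dot x-\gamma x+\beta x^3=F\sin\omega t,\qquad \beta,\gamma>0,\quad \alpha,\xi\ge0. \tag{1}$$

For $\xi=0$, Kingston et al. [3] found EEs in this system: small oscillations in the right well are occasionally interrupted by large excursions into the left well. Time-delay feedback was then proposed as a control [4].

Kaviya et al. [5] showed numerically that linear damping also suppresses the events. They gave two supporting arguments, a Melnikov function in which $\alpha$ is a small perturbation and an energy balance at $F=0$. Later studies treat constant bias and a second force [6], asymmetric wells [7] and networks [8], again numerically. These works do not determine how much damping excludes EEs for every initial condition, which matters because the system is multistable.

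Rigorous results are available for the Duffing case $\alpha=0$. Haraux [9] and Ghisi, Gobbino and Haraux [10] proved that every solution settles near an equilibrium if the force is small enough in terms of the damping. The resonances of the weakly perturbed Duffing equation are treated in [11,12]. For $\alpha>0$, however, the damping $\alpha x+\xi$ is negative on a half-line, and the mechanical energy no longer controls the motion.

In this paper, it is first shown that linear damping bounds all forced motions exactly when $\alpha^2<8\beta$ (Theorem 1).

Next, forces of arbitrary size and waveform are considered. An optimal bound on their impulse is found that excludes recurrent bursts throughout the range $\alpha^2<8\beta$ (Theorem 2). For Eq. (1), it gives the sufficient condition

$$\xi>\frac{12}{5}\,\frac{F}{\omega}\sqrt{\frac{\beta}{\gamma}}. \tag{2}$$

Finally, the thresholds for weak harmonic forcing are determined (Theorem 3). Melnikov's method gives the existence of bursts below them, and a global argument gives their absence above them.

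Several tools are borrowed. The first integral of the unforced system and the special role of $\alpha^2=8\beta$ in it are known [4,5,13,14]. Bounding all motions by a worst-case trajectory is the idea behind Bulgakov's problem [15,16]. Comparing the two halves of an orbit at equal $|x|$ is in the spirit of Filippov's method for Liénard equations [17].

Section 2 describes the unforced oscillator, and Section 3 treats boundedness under forcing. Section 4 proves condition (2). The weak-forcing thresholds are obtained in Section 5, and conclusions follow in Section 6.

## 2. Dynamics of the unforced oscillator with nonlinear damping

Measure $x$ in units of $\sqrt{\gamma/\beta}$ and $t$ in units of $1/\sqrt\gamma$. Rename $\alpha/\sqrt\beta$, $\xi/\sqrt\gamma$, $F\sqrt\beta/\gamma^{3/2}$ and $\omega/\sqrt\gamma$ as $\alpha,\xi,F,\omega$. With a general force $f$, Eq. (1) becomes

$$\ddot x+(\alpha x+\xi)\dot x+g(x)=f(t),\qquad g(x)=x^3-x. \tag{3}$$

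The condition $\alpha^2<8\beta$ now reads $\alpha<2\sqrt2$.

In this section, $\xi=f=0$ and $0\le\alpha<2\sqrt2$. The system is reversible under $(x,t)\mapsto(-x,-t)$ and has a saddle $O$ at the origin. Put

$$y=\dot x,\quad u=\frac{x^2-1}{\sqrt2},\quad \zeta=\frac{\alpha}{2\sqrt2},\quad \nu=\sqrt{1-\zeta^2},\quad k=\frac\zeta\nu .$$

In the time $d\tau=\sqrt2\,x\,dt$, the equation is linear: $u'=y$ and $u''+2\zeta u'+u=0$. Define

$$u+\zeta y+i\nu y=-re^{i\vartheta}\quad(0\le\vartheta<2\pi),\qquad \mu=e^{-2k\vartheta},\qquad E=\tfrac12\mu r^2 .$$

Away from the segment $\mathcal C=\{y=0,\ |x|\le1\}$, differentiation gives

$$E_x=\mu(g+\alpha xy),\qquad E_y=\mu y. \tag{4}$$

Along orbits, $\dot E=0$ and $\dot\mu=\alpha x\mu$.

For $\alpha>0$, the energy $E$ jumps across $\mathcal C$, where both one-sided limits are at most $1/4$. Because of this jump, the sign of $\dot E$ alone does not decide where orbits go. For example, the left equilibrium is attracting once a linear damping $\xi>\alpha$ is added.

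**Lemma 1.** *Let $0<\alpha<2\sqrt2$ and $A_\infty=(1+e^{k\pi})^{1/2}$.*

1. *The orbit $\Gamma_A$ through $(A,0)$ is closed for $A>A_\infty$. For $A=A_\infty$ it is a homoclinic loop $\Gamma_\infty$ around both wells.*
2. *Let $\mathcal O$ be the union of these orbits and $O$. Every orbit outside $\mathcal O$ tends to $(1,0)$ as $t\to\infty$ or to $(-1,0)$ as $t\to-\infty$.*
3. *The period of $\Gamma_A$ satisfies $T'(A)<0$ and decreases from $\infty$ to $0$.*

*Proof.* In $x>0$, the orbit through $(A,0)$ with $A>1$ is

$$x^2=1+(A^2-1)U(\tau),\qquad U=e^{-\zeta\tau}(\cos\nu\tau+k\sin\nu\tau). \tag{5}$$

The minima of $U$ before and after $\tau=0$ are $-e^{k\pi}$ and $-e^{-k\pi}$. For $A>A_\infty$, the arc therefore crosses $x=0$ at both ends, and reversibility closes it. For $A=A_\infty$, it crosses $x=0$ in the past and tends to $O$ in the future, which gives the loop. All other arcs in $x>0$ tend to $(1,0)$. Together with reversibility, this proves parts 1 and 2.

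For part 3, put $x=A\chi$ and use the time $At$. On the two arcs between $\chi=1$ and $\chi=0$, the kinetic energy $e(\chi)$ satisfies

$$-\frac{de}{d\chi}=\chi^3-A^{-2}\chi\pm\alpha\chi\sqrt{2e},\qquad e(1)=0 .$$

The right side increases strictly with $A$. A larger $A$ thus gives a larger $e$ near $\chi=1$, and the two graphs cannot meet in $(0,1)$. Hence $AT(A)$ decreases, so $T'\le-T/A<0$ and $T\to0$. Near the loop, $T\to\infty$. ∎

On $\Gamma_A$, one has $E=\frac14e^{-2k\pi}(A^2-1)^2\ge\frac14$. The set $\mathcal O$ meets $\mathcal C$ only at $O$, and $\vartheta\to0$ as $O$ is approached within $\mathcal O$. If small negative $\vartheta$ are allowed near $O$, then $E$ and $\mu$ extend analytically to a neighbourhood of $\mathcal O$. This extension is used in Section 5.

## 3. Dynamics of the forced oscillator with linear and nonlinear damping

Let $f$ be continuous and bounded, with finite *largest impulse*

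$$K=\sup_{t_1,t_2}\Big|\int_{t_1}^{t_2}f\,dt\Big| .$$

Then $f=\dot p$ with $|p|\le K/2$. For harmonic forcing, $K=2F/\omega$.

Three kinds of solution are distinguished, following [3,5].

- A solution is **bursting** if it visits both the well bottom $x=1$ and the barrier top $x=0$ at arbitrarily late times.
- It is **mixed-mode** if, in addition, it has turning points in $|x|\le1$ at arbitrarily late times.
- It is **extreme** if it is mixed-mode and its peaks $P_n$ satisfy
$$\limsup_{n\to\infty}P_n>H_s:=\limsup_{N\to\infty}\big(\langle P\rangle_N+8\sigma_N\big).$$

Here $\langle P\rangle_N$ and $\sigma_N$ are the mean and standard deviation of the first $N$ peaks. The results hold whether the peaks of $x$ or of $\dot x$ are used.

**Theorem 1.** *Let $\xi>0$.*

*(a) If $0\le\alpha<2\sqrt2$, every solution of (3) exists for all later times and eventually stays in a fixed disc of the phase plane. The radius depends only on $\alpha$ and on upper bounds for $\xi$ and $K/\xi$.*

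*(b) If $\alpha\ge2\sqrt2$, a nonempty open set of solutions escapes to $x=-\infty$ in finite time.*

*Proof.* (a) Put $q=p-\xi x/2$ and $\eta=\dot x-q$. Then $\dot x=\eta+q$ and $\dot\eta=-(\alpha x+\xi/2)(\eta+q)-g$. When $E(x,\eta)$ is differentiated by means of (4), the terms in $\alpha$ cancel:

$$\dot E=\mu\Big[gq-\frac\xi2\eta(\eta+q)\Big]=\mu\xi\Big[-\frac{x^4+\eta^2}{2}+\frac{x^2}{2}+\frac p\xi g-\frac{p\eta}{2}+\frac{\xi x\eta}{4}\Big].$$

The first term in the last bracket dominates at infinity. There $E$ is comparable to $x^4+\eta^2$, and $e^{-4k\pi}\le\mu\le1$ everywhere. Hence $\dot E\le-c\,\xi E$ whenever $E\ge E_1$, for constants $c>0$ and $E_1>1/4$ with the stated dependence. The jump of $E$ lies below the level $E_1$, so (a) follows.

(b) Put $s=-x$ and $Z(s)=s^2/\sqrt2+(\xi+1)s$. On the curve $\dot s=Z(s)$ with $s>0$,

$$\frac{d}{dt}(\dot s-Z)\ge(\sqrt2s-2\xi-1)Z+s-s^3-f=\frac{s^2}{\sqrt2}+O(s).$$

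The region $\{s>s_0,\ \dot s>Z(s)\}$ is therefore forward invariant for large $s_0$. In it $\dot s>s^2/\sqrt2$, which forces blow-up. ∎

Replacing $x$ by $-x$ changes $(\alpha,f)$ to $(-\alpha,-f)$. Part (a) therefore holds for all $|\alpha|<2\sqrt2$.

## 4. Influence of linear damping on bursts at arbitrary forcing amplitude

The threshold is defined through the free Duffing oscillator $\ddot x+\xi\dot x+g=0$, with $\xi>0$.

- Let $V_u$ be the speed at which the right unstable separatrix first reaches $x=1$.
- Let $V_s$ be the speed at which the right stable separatrix last leaves $x=1$.
- Let $\mathcal T(V)$ be the speed of first return to $x=1$ of the orbit that leaves it to the right with speed $V$.

An equilibrium approached asymptotically counts as reached with speed zero. The function $\mathcal T$ is continuous and nondecreasing, and energy loss gives $\mathcal T(V_u)\le V_u<1/\sqrt2<V_s$. Hence there is a unique $K_*=K_*(\xi)>0$ with

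$$K_*+\mathcal T(V_u+K_*)=V_s. \tag{6}$$

Thus a particle that falls from the saddle just returns to it if it receives a forward kick $K_*$ at each of its two passages through $x=1$.

**Theorem 2.** *Let $\xi>0$.*

*(a) If $0\le\alpha<2\sqrt2$ and $K<K_*(\xi)$, no solution of (3) is bursting.*

*(b) If $K>K_*(\xi)$, then for every sufficiently small $\alpha\ge0$ some periodic force with largest impulse less than $K$ sustains a periodic solution that visits both $x=1$ and $x=-1$.*

*(c) $K_*(\xi)\ge\frac56\xi$ for all $\xi$, and $K_*(\xi)/\xi\to\frac{2\sqrt2}{3}$ as $\xi\to0$.*

Parts (a) and (c) give condition (2). Parts (b) and (c) show that the best constant valid for all $\alpha$ and all waveforms lies between $3/\sqrt2\approx2.12$ and $12/5$.

### 4.1. Kicked arcs

Let $A_*>1$ be the turning point of the loop described by (6). Let $a_*(s)$ and $b_*(s)$ be its outward and inward speeds at $x=s$. Both vanish at $s=0$ and $s=A_*$. For $s\ne1$,

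$$a_*'=-\frac g{a_*}-\xi,\qquad b_*'=-\frac g{b_*}+\xi. \tag{7}$$

As $s$ increases through $1$, $a_*$ jumps by $+K_*$ and $b_*$ by $-K_*$. The sum $c=a_*+b_*$ is therefore continuous. With $d_*=b_*-a_*$,

$$c'=-\frac{gc}{a_*b_*},\qquad d_*'=2\xi+\frac{gd_*}{a_*b_*},\qquad (cd_*)'=2\xi c. \tag{8}$$

The last identity shows that $d_*>0$ on $(0,1)$ and $d_*<0$ on $(1,A_*)$. Hence $gd_*\le0$.

Now let $|\alpha|<2\sqrt2$ and $B>1$. Release a particle from rest at $x=-B$ under Eq. (3) with $f=0$. Add $K_*$ to its velocity when it reaches $x=-1$, and again when it reaches $x=1$. If it tends to the saddle, continue along the right unstable separatrix. Stop when the velocity vanishes at a point other than $-1,0,1$.

Call this path the *kicked arc*, its velocity $V(x)$, and its endpoint $S_\alpha(B)$. The endpoint is finite by Theorem 1 and lies in $(-1,0)$ or $(1,\infty)$. The next lemma shows that the arc is a barrier for the forced motion.

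**Lemma 2.** *Let $\varepsilon=(K_*-K)/2>0$. Let $x(t)$ be a solution of (3) with arbitrarily late zeros and $\liminf x>-B$.*

*(i) If $x=-1$ at arbitrarily late times, the kicked arc reaches $x=0$ with $V(0)\ge\varepsilon$.*

*(ii) If the arc reaches $x=0$ and $A=\limsup x\ge1$, then $A<S_\alpha(B)$ and $V(A^+)\ge\varepsilon$.*

*Proof.* Put

$$w=\dot x-p,\qquad W=V-\tfrac12K_*\operatorname{sgn}g,\qquad \Delta=w-W(x).$$

The function $W$ is continuous at $\pm1$ and jumps upward at $0$. The points $-1,0,1$ divide the line into four open intervals. In each of them $V(V'+\alpha x+\xi)=-g$, so

$$\dot\Delta=\frac gV(\dot x-V)=-\frac{|g|}{V}\Big(\frac{K_*}{2}-(\Delta+p)\operatorname{sgn}g\Big).$$

This is negative when $|\Delta|<\varepsilon$. Thus, if $\Delta\le0$ at the start of a stay in one interval, then $\Delta\le0$ throughout that stay. Where $g>0$, this gives $\dot x\le V(x)-\varepsilon$, so the solution cannot advance to a point where $V<\varepsilon$.

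We claim, for $j=-1,0,1$ in turn, that $w\le W(j^+)$ at all sufficiently late times when $x=j$. For $j=0,1$, the arc is assumed to reach $0$.

Since $W(j^+)\ge K_*/2$, the claim is immediate when $\dot x\le0$. If $\dot x>0$, the solution is ending a stay in the interval to the left of $j$. That stay began late, because $x$ has arbitrarily late zeros.

- For $j=-1$, the stay began at $-1$ with $\dot x\le0$. Hence $\Delta\le0$ throughout.
- For $j=0$, a stay that began at $-1$ has $\Delta\le0$ and ends with $w\le W(0^-)<W(0^+)$. A stay that began at $0$ started with $w\le K/2$. During it, $w+\xi x+\alpha x^2/2$ has derivative $-g<0$, so it also ends with $w\le K/2$.
- For $j=1$, the stay began either at $0$, or at $1$ with $\dot x\le0$. In both cases $\Delta\le0$ throughout.

This proves the claim. In (i), a late passage from $-1$ to $0$ has $\Delta\le0$, so $V\ge\varepsilon$ on $(-1,0)$. In (ii), all late stays in $x>1$ have $\Delta\le0$, so $V\ge\varepsilon$ on $(1,A)$. If $A=1$, use $V(1^+)\ge K_*$ instead. ∎

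The following lemma says that a swing across the barrier cannot gain amplitude. The coefficient $-\alpha$ describes a leftward swing after reflection.

**Lemma 3.** *Let $0\le\alpha<2\sqrt2$.*

*(i) If the arc with coefficient $-\alpha$ has $V(0)>0$, then $A_*\le S_{-\alpha}(B)\le B$.*

*(ii) If $B>A_*$, the arc with coefficient $\alpha$ reaches $x=0$, and $S_\alpha(B)\le B$.*

*Proof.* Write $\hat\alpha=\mp\alpha$ for the coefficient and $S$ for the endpoint. Put $a(s)=V(s)$ and $b(s)=V(-s)$. Then

$$a'=-\frac ga-\xi-\hat\alpha s,\qquad b'=-\frac gb+\xi-\hat\alpha s, \tag{9}$$

and $a,b$ have the same jumps at $s=1$ as $a_*,b_*$. The first step is to show that

$$a\ge a_*,\qquad b\ge b_*\qquad\text{on }(0,A_*). \tag{10}$$

In case (i), the extra term in (9) is nonnegative and $a(0)=b(0)>0$. Comparison with (7) in the direction of increasing $s$ gives (10), and hence $S,B\ge A_*$. The comparison passes through $s=1$ because $a_*(1^+)>0$ and $b(1^+)>b_*(1^+)\ge0$.

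In case (ii), the extra term is nonpositive, so compare in the direction of decreasing $s$. From $b(A_*)>0$ one obtains $b\ge b_*$, and so the arc reaches $0$. If $S\le B$, there is nothing more to prove. Otherwise $a(A_*)>0$, and the same comparison gives $a\ge a_*$. It passes through $s=1$ because $b_*(1^-)>0$ and $a(1^-)>a_*(1^-)\ge0$.

Now put $d=b-a$. The nonlinear damping cancels from this difference:

$$d'=2\xi+\frac{gd}{ab}. \tag{11}$$

The function $e=d-d_*$ is continuous at $s=1$ and vanishes at $s=0$. By (8), (10) and $gd_*\le0$,

$$e'=\frac{g}{ab}\,e+gd_*\Big(\frac1{ab}-\frac1{a_*b_*}\Big)\ge\frac g{ab}\,e .$$

On $(0,1)$, this gives $e'>0$ wherever $e<0$, so $e\ge0$. To the right of $1$, the coefficient $g/(ab)$ is locally integrable, because $a(1^+)>0$ and $g/b=\xi-\hat\alpha s-b'$. Hence $e\ge0$ up to $A_*$, and $d(A_*)\ge0$.

Beyond $A_*$, Eq. (11) keeps $d$ nonnegative. Thus $a$ vanishes no later than $b$, which means $S\le B$. ∎

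### 4.2. Proof of Theorem 2

*Part (a).* Suppose that $x$ is bursting. By Theorem 1, $A=\limsup x$ is finite, and $A\ge1$. Take any $B\in(A,A+1]$.

Apply Lemma 2(i) to $-x$, which has coefficient $-\alpha$. Lemma 3(i) then gives $A_*\le S_{-\alpha}(B)\le B$. Lemma 2(ii) gives $\limsup(-x)<B$, which is trivial if this upper limit is below $1$. Since $B$ can be arbitrarily close to $A$, one also has $A\ge A_*$, and so $B>A_*$.

Lemmas 3(ii) and 2(ii) now apply to $x$ itself. They show that $V$ falls from at least $\varepsilon$ to $0$ within $[A,B]$. Where $V\le\varepsilon$, however,

$$|(V^2/2)'|\le|g|+(\alpha x+\xi)\varepsilon ,$$

which is bounded on $[A,A+1]$. Thus $B-A$ has a positive lower bound independent of $B$, a contradiction.

*Part (b).* A prescribed path $x(t)$ solves (3) with $f=\dot p$, where

$$p=\dot x+\xi x+\tfrac12\alpha x^2+\int g(x)\,dt .$$

First take $\alpha=0$. Along the loop (6), $p$ takes the successive values $0,K_*,0$.

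Cut off the loop within a small distance $\rho$ of each equilibrium that it approaches, and bridge the gaps in unit time. This gives a path from rest at $x=\rho$ to rest at $x=-\rho$. Along it, $p$ starts at $0$, ends at $O(\rho)$, and stays within $O(\rho)$ of $[0,K_*]$.

Next remain at $x=-\rho$, where $\dot p=g(-\rho)>0$, until $p=K_*$. Follow this by the mirror image $(x,p)\mapsto(-x,K_*-p)$ of the whole motion, and repeat periodically.

Mollifying the path replaces $p$ by its local average, up to an arbitrarily small error. It also preserves the half-period antisymmetry, so $p$ stays periodic. Restoring $\alpha$ changes $p$ by $O(\alpha)$. The largest impulse is therefore less than $K$ when $\rho$ and $\alpha$ are small.

*Part (c).* Put

$$\ell_1=\int_0^1\frac{c(s)}{c(1)}\,ds,\qquad \ell_2=\int_1^{A_*}\frac{c(s)}{c(1)}\,ds .$$

By (8), $d_*(1^-)=2\xi\ell_1$ and $d_*(1^+)=-2\xi\ell_2$. Since $d_*$ jumps by $-2K_*$,

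$$K_*=\xi(\ell_1+\ell_2).$$

As $\xi\to0$, Eq. (6) gives $K_*\to0$, and both speeds tend to $V_0(s)=s\sqrt{1-s^2/2}$. Hence $\ell_1+\ell_2\to\sqrt2\int_0^{\sqrt2}V_0\,ds=2\sqrt2/3$. It remains to show that $\ell_1\ge\frac12$ and $\ell_2\ge\frac13$ for every $\xi$.

On $(0,1)$, the functions $z=a_*/s$ and $z=b_*/s$ satisfy, respectively,

$$sz'=\frac{1-s^2}{z}\mp\xi-z .$$

The right side decreases in $z>0$ and vanishes at the decreasing function $\lambda_\mp(s)=\sqrt{1-s^2+\xi^2/4}\mp\xi/2$. The difference $z-\lambda_\mp$ tends to $0$ as $s\to0$ and increases wherever it is negative. It is therefore never negative, and so $z'\le0$.

It follows that $c/s$ is nonincreasing and that $a_*b_*\le s^2\lambda_-(0)\lambda_+(0)=s^2$. By (8),

$$d_*(s)=\frac{2\xi}{c(s)}\int_0^sc\ \ge\ \xi s ,$$

which gives $\ell_1\ge\frac12$. Moreover, $c^2=4a_*b_*+d_*^2$, so

$$(c^2)'=2|g|\Big(4+\frac{d_*^2}{a_*b_*}\Big)\ge2|g|(4+\xi^2),\qquad c(1)^2\ge2+\frac{\xi^2}{2}. \tag{12}$$

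On $(1,A_*)$, put $\chi=g|d_*|/(a_*b_*)$. Equations (7) give

$$|d_*|'=\chi-2\xi,\qquad (a_*b_*)'=-2g+|d_*|(\xi-\chi),\qquad \Big(\ln\frac{b_*}{a_*}\Big)'=\frac{c\,(\xi-\chi)}{a_*b_*}.$$

At a point where $\chi=\xi$, these yield $\chi'/\chi=g'/g+g/(a_*b_*)>0$. If $\chi>\xi$ somewhere, this inequality therefore persists up to $A_*$, and $b_*/a_*$ decreases from a value below $1$. That is impossible, since both $a_*^2$ and $b_*^2$ are asymptotic to $2g(A_*)(A_*-s)$. Hence $\chi\le\xi$ and $(a_*b_*)'\ge-2g$.

Suppose that $\ell_2<\frac13$. By (12),

$$4a_*b_*\big|_{1^+}=c(1)^2-4\xi^2\ell_2^2\ge2+\Big(\frac12-\frac49\Big)\xi^2>2 .$$

Since $V_0(1)^2=\frac12$ and $(V_0^2)'=-2g$, it follows that $a_*b_*\ge V_0^2$ and $A_*\ge\sqrt2$. Then (8) gives $c'/c\ge V_0'/V_0$ on $(1,\sqrt2)$. Consequently

$$\ell_2\ge\sqrt2\int_1^{\sqrt2}V_0\,ds=\frac13,$$

a contradiction. ∎

In the original units, the parameters of [5] are $\alpha=0.45$, $\beta=\gamma=0.5$, $F=0.2$ and $\omega=0.7315$. Condition (2) then holds for $\xi\ge0.66$. This is well above the value $0.06$ at which bursts disappear in the simulations of [5]. In return, it covers every initial condition, every $\alpha<2$, and every force with the same impulse.

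## 5. The mechanism and thresholds for extreme events under weak forcing

Fix $0<\alpha<2\sqrt2$ and $\omega>0$, and let $f=F\sin\omega t$. By Lemma 1, for each integer $m\ge1$ there is exactly one orbit $\Gamma_{A_m}$ of period $2\pi m/\omega$. Let the index $m=\infty$ refer to the loop $\Gamma_\infty$.

On each of these orbits, choose the time origin so that $x(0)=0$ and $y(0)>0$. Then $y$ and $\mu$ are even. Define

$$J_m=\int\mu y\cos\omega t\,dt,\qquad D_m=\int\mu y^2\,dt,\qquad R_m=\frac{|J_m|}{D_m},\qquad R^*=\sup_{1\le m\le\infty}R_m .$$

The integrals run over one period, or over $\mathbb R$ when $m=\infty$. They are quadratures along the explicit curves (5).

**Theorem 3.** *The number $R^*$ is finite. For every $\epsilon>0$, the following hold for all sufficiently small $F>0$.*

*(a) If $\xi\ge(R_\infty+\epsilon)F$, no solution is mixed-mode, and hence none is extreme. If $0\le\xi\le(R_\infty-\epsilon)F$, there are extreme solutions, both periodic and aperiodic.*

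*(b) If $\xi\ge(R^*+\epsilon)F$, no solution is bursting. If $0\le\xi\le(R^*-\epsilon)F$, some periodic solution visits both $x=1$ and $x=-1$.*

*(c) If $R_\infty>0$, there are values of $\xi$ with $|\xi/F-R_\infty|<\epsilon$ for which an extreme periodic solution is asymptotically stable.*

### 5.1. Energy balance

Write $\xi=\delta F$ with $\delta$ bounded. The saddle continues to a hyperbolic periodic solution

$$x_s=F\psi+O(F^2),\qquad \psi=-\frac{\sin\omega t}{1+\omega^2},$$

and this expansion may be differentiated. The variables $X=x-x_s$ and $Y=\dot X$ satisfy

$$\dot Y=-\alpha XY-g(X)+Fh,$$

where, on bounded sets,

$$h=h_0+O\big(F(|X|+|Y|)\big),\qquad h_0=-\delta Y-\alpha(\psi Y+\dot\psi X)-3\psi X^2 .$$

From now on, $E$ and $\mu$ are evaluated at $(X,Y)$. Near $\mathcal O$,

$$\dot E=F\mu Yh. \tag{13}$$

Along an unperturbed orbit, Eq. (4) gives $\frac d{dt}E_y=-\mu g$ and $\frac d{dt}E_x=\mu y(g'+\alpha y)$. Since $\ddot\psi-\psi=\sin\omega t$, it follows that

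$$\mu yh_0=\mu y(\sin\omega t-\delta y)-\frac d{dt}\big(E_x\psi+E_y\dot\psi\big). \tag{14}$$

If the orbit with index $m$ crosses $x=0$ to the right at time $t_0$, the integral of (14) along it is

$$M_m(t_0)=J_m\sin\omega t_0-\delta D_m. \tag{15}$$

### 5.2. Existence of bursts below the thresholds

*Finite $m$.* Suppose that $\delta<R_m$, so that $M_m$ has a simple zero. Consider the return map to $\{X=0,\ Y>0\}$ in the coordinates $(t_0,A)$. A periodic solution results if the return time is $2\pi m/\omega$ and the change of $E$, divided by $F$, vanishes.

At $F=0$, these two equations have Jacobian $\pm T'(A_m)M_m'(t_0)$, which is nonzero by Lemma 1. The implicit function theorem gives a periodic solution near $\Gamma_{A_m}$. It visits both $x=1$ and $x=-1$.

*The loop.* Suppose that $\delta<R_\infty$. By (13), the splitting of the stable and unstable manifolds of $x_s$, measured by $E$, is $F(M_\infty+O(F))$. A simple zero of $M_\infty$ gives a transverse homoclinic solution [12,18].

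The Smale–Birkhoff theorem [12] then has the following consequence. For any prescribed accuracy there is an $N$ such that, for every sequence of integers $n_j\ge N$, some solution shadows successive copies of the homoclinic solution spaced by $n_j$ forcing periods. Periodic sequences give periodic solutions, and other sequences give aperiodic ones. Both constructions are uniform for $\delta$ in compact subsets of $[0,R_m)$.

The shadowing solutions are extreme when $N$ is large. To see this, fix a small $F$. Outside a window of fixed length around each burst, the solution stays within $F^2$ of $x_s$ in the phase plane. There it has turning points near $x=0$, and it has peaks of size $O(F)$ in number at least proportional to the elapsed time.

Within a window, the number of peaks is bounded independently of $N$. This follows from Hurwitz's theorem, since the solutions are analytic and close to the homoclinic one. The fraction of peaks that lie in windows therefore tends to $0$ as $N\to\infty$.

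Both $\langle P\rangle$ and $\sigma$ are bounded by the root mean square of the peaks. Hence $H_s=O(F)$ for large $N$. Each burst, on the other hand, has a peak above a positive constant independent of $F$.

This proves the existence statements in (a) and (b). Comparison with Theorem 2 gives $R_m\le12/(5\omega)$ for all $m$, so $R^*$ is finite.

*Part (c).* At $\delta=R_\infty>0$, the function $M_\infty$ has a double zero with $\partial_{t_0}^2M_\infty\ne0$ and $\partial_\delta M_\infty\ne0$. By the implicit function theorem, there is a quadratic homoclinic tangency at some $\delta=R_\infty+O(F)$, and $\delta$ unfolds it generically. The product of the multipliers of $x_s$ is

$$\exp\Big(-\int_0^{2\pi/\omega}(\alpha x_s+\xi)\,dt\Big)=\exp\Big(-\frac{2\pi\delta F}{\omega}+O(F^2)\Big)<1 .$$

The Gavrilov–Shilnikov theorem [19] applies to such a tangency. It gives parameter values converging to that of the tangency, at which there are asymptotically stable periodic orbits. These orbits follow the homoclinic orbit once per period, and their periods tend to infinity. By the counting argument above, they are extreme when the period is large.

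### 5.3. Absence of bursts above the thresholds

Let $F_n\to0$, and suppose that bursting solutions $x_n$ exist for $\xi_n=\delta_nF_n$, with $\delta_n\ge\epsilon$. Theorem 2 gives $\delta_n\le12/(5\omega)$, so one may assume that $\delta_n\to\delta>0$. It suffices to prove that $\delta\le R^*$, and that $\delta\le R_\infty$ if the $x_n$ are mixed-mode.

*Step 1: localization.* Let $\Lambda_n$ be the forward limit set of $(X_n,Y_n,\omega t\bmod2\pi)$. By Theorem 1, these compact invariant sets are uniformly bounded. Let $\Lambda$ be the set of accumulation points, as $n\to\infty$, of their projections to the plane. It is compact and invariant under the unperturbed flow.

Since $\alpha>0$, a small fixed ellipse around $(1,0)$ is forward invariant for all large $n$. Its mirror image around $(-1,0)$ is backward invariant. A bursting solution never enters the first, and it eventually stays outside the second. Lemma 1 therefore gives $\Lambda\subset\mathcal O$.

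For large $n$ and late times, $x_n$ is thus as close to $\mathcal O$ as desired. In particular, $E$ is bounded along it and obeys (13).

*Step 2: if $O\in\Lambda$, then $\delta\le R_\infty$.* Pass to a subsequence along which $\Lambda_n$ approaches $O$. Suppose that $4\kappa:=(\delta-R_\infty)D_\infty>0$, so that $M_\infty\le-4\kappa$ at every phase.

In a disc $\mathcal D$ of small radius $\rho$ about $O$, for large $n$,

$$\frac d{dt}(XY)\ge\frac12(X^2+Y^2),\qquad |\dot E|\le CF_n(X^2+Y^2).$$

Since $|XY|\le\rho^2/2$, the energy changes by at most $2C\rho^2F_n$ during a stay in $\mathcal D$, however long that stay is.

Fix $\rho$ so small that $2C\rho^2<\kappa$. Require also that the integral of $\mu yh_0$ over the part of $\Gamma_\infty$ outside $\mathcal D$ be at most $-3\kappa$ at every phase.

Let $\eta>0$ be small and $n$ large. Suppose that, at a late time, $x_n$ leaves $\mathcal D$ with $E\le\frac14+\eta$. Being close to $\mathcal O$, it leaves near the point where $\Gamma_\infty$ does. It then follows $\Gamma_\infty$ for a bounded time and re-enters $\mathcal D$ with $E$ lowered by at least $2\kappa F_n$. Because it is bursting, it must leave again, and it does so with a net loss of at least $\kappa F_n$.

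The argument repeats indefinitely, which contradicts the boundedness of $E$. A first exit with $E\le\frac14+\eta$ does occur, because $x_n$ comes close to $O$ at late times and $E(O)=\frac14$. Hence $\delta\le R_\infty$.

If the $x_n$ are mixed-mode, then $\Lambda$ meets $\mathcal C$. Since $\mathcal C\cap\mathcal O=\{O\}$, Step 2 applies. This completes part (a).

*Step 3: if $O\notin\Lambda$, then $\delta\le R^*$.* As $\Lambda$ is closed and invariant, it now consists of closed orbits. Choose a point of $\Lambda_n$ at which $E$ is least. Along a subsequence, these points converge to a point of some $\Gamma_A$, and their phases converge to some $\omega t_1$.

On the forward orbit of the chosen point, $E$ never falls below its initial value. Divide the integral of (13) by $F_n$ and let $n\to\infty$. Along $\Gamma_A$, this gives

$$\int_{t_1}^{t_1+L}\mu yh_0\,dt\ge0\qquad\text{for every }L>0 .$$

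Now divide by $L$, let $L\to\infty$, and use (14). If $\omega T(A)$ is not a multiple of $2\pi$, the forcing term averages to zero and the limit is $-\delta\langle\mu y^2\rangle<0$, which is impossible. Hence $A=A_m$ for some $m$, and the limit is $M_m(t_0)/T(A)$ for some $t_0$. By (15), $\delta\le R_m\le R^*$.

Steps 2 and 3 complete part (b), and with it the proof of Theorem 3. ∎

### 5.4. Comparison of the thresholds

The integral $J_\infty(\omega)$ is the Fourier transform of a nonzero, smooth function that decays exponentially together with its derivatives. It therefore vanishes only at isolated frequencies, and it decays faster than any power of $\omega$.

At all other frequencies, Theorem 3 gives extreme solutions for arbitrarily small $F$. By contrast, the Melnikov function of [5] is negative for every $\xi\ge0$ once $F$ is below a multiple of $\alpha$. That function is computed along one lobe of the Duffing figure-eight, whereas the bursts found here follow the large loop $\Gamma_\infty$.

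The two thresholds differ at high frequency. As $A\to\infty$, the rescaled orbits of Lemma 1 converge to a closed orbit of $\chi''+\alpha\chi\chi'+\chi^3=0$. On that orbit $\mu\chi'$ is even and nonconstant, so it has a nonzero cosine coefficient of some order $m\ge1$.

For this $m$, the amplitude $A_m$ is of order $\omega$ and the velocity is of order $\omega^2$. Hence $R_m$ is of order $\omega^{-2}$, and $R^*>R_\infty$ for all large $\omega$. Between the two thresholds, EEs are absent but large periodic oscillations survive.

## 6. Conclusions

The suppression of EEs by linear damping, observed in [5], has been proved for all initial conditions. It is possible globally exactly when $\alpha^2<8\beta$. In that range, condition (2) excludes recurrent bursts at every forcing amplitude and frequency. The underlying threshold $K_*(\xi)$ is the best one that holds for all waveforms and all such $\alpha$. The key to its uniformity is that the nonlinear damping cancels when the two halves of a swing are compared.

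For weak harmonic forcing, EEs disappear at $\xi=R_\infty F+o(F)$, and stable extreme oscillations occur near this value when $R_\infty>0$. All recurrent bursts disappear at $\xi=R^*F+o(F)$.

Theorem 3 gives no explicit range of $F$, and condition (2) is only sufficient for a given sinusoid. The exact threshold at the finite amplitude simulated in [5] remains open.

## References

[1] Eichler A, Moser J, Chaste J, Zdrojek M, Wilson-Rae I, Bachtold A. Nonlinear damping in mechanical resonators made from carbon nanotubes and graphene. Nat Nanotechnol 2011;6:339.

[2] Zaitsev S, Shtempluck O, Buks E, Gottlieb O. Nonlinear damping in a micromechanical oscillator. Nonlinear Dyn 2012;67:859–83.

[3] Kingston SL, Thamilmaran K, Pal P, Feudel U, Dana SK. Extreme events in the forced Liénard system. Phys Rev E 2017;96:052204.

[4] Suresh R, Chandrasekar VK. Influence of time-delay feedback on extreme events in a forced Liénard system. Phys Rev E 2018;98:052211.

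[5] Kaviya B, Suresh R, Chandrasekar VK, Balachandran B. Influence of dissipation on extreme oscillations of a forced anharmonic oscillator. Int J Non-Linear Mech 2020;127:103596. arXiv:2008.13172.

[6] Sudharsan S, Venkatesan A, Senthilvelan M. Constant bias and weak second periodic forcing: tools to mitigate extreme events. arXiv:2108.07696.

[7] Kaviya B, Suresh R, Chandrasekar VK. Extreme events in the Liénard system with asymmetric potential: an in-depth exploration. arXiv:2411.11888.

[8] Hechler C, Bröhl T, Feudel U, Lehnertz K. Complex network topological and spectral determinants of extreme events. arXiv:2605.29767.

[9] Haraux A. On the double well Duffing equation with a small bounded forcing term. Rend Accad Naz Sci XL Mem Mat Appl 2005;29:207–30.

[10] Ghisi M, Gobbino M, Haraux A. An infinite dimensional Duffing-like evolution equation with linear dissipation and an asymptotically small source term. arXiv:1710.08159.

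[11] Morozov AD. On the question of the complete qualitative investigation of Duffing's equation. USSR Comput Math Math Phys 1973;13(5):45–66.

[12] Guckenheimer J, Holmes P. Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields. New York: Springer; 1983. Sections 4.5, 4.6 and 5.3.

[13] Chandrasekar VK, Senthilvelan M, Lakshmanan M. On the general solution for the modified Emden-type equation $\ddot x+\alpha x\dot x+\beta x^3=0$. J Phys A 2007;40:4717.

[14] Llibre J, Valls C. Phase portraits of the equation $\ddot x+ax\dot x+bx^3=0$. Regul Chaotic Dyn 2024;29:825–37.

[15] Aleksandrov VV, Bugrov DI, Zhermolenko VN, Konovalenko IS. Attainability set and robust stability of perturbed oscillatory systems. Vestn Mosk Univ Ser 1 Mat Mekh 2021;(1):67–71.

[16] González H. Limit cycles and bounded trajectories for a nonlinear second-order differential equation. Electron J Differ Equ 2011;(133):1–9.

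[17] Filippov AF. A sufficient condition for the existence of a stable limit cycle for an equation of the second order. Mat Sb 1952;30:171–80.

[18] Melnikov VK. On the stability of the center for time-periodic perturbations. Trans Moscow Math Soc 1963;12:1–57.

[19] Gavrilov NK, Shilnikov LP. On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve, I and II. Math USSR Sb 1972;17:467–85 and 1973;19:139–56.
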